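\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{gridthm}{Theorem~1}
\newtheorem*{ques}{Question}
\def\vph{\varphi}
\def\TT{\mathbb{T}}

\tikzset{lat/.style={x=.46cm,y=.797cm},
 vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=17pt,
 font=\scriptsize},
 gr/.style={vx,fill=green!35}, bl/.style={vx,fill=blue!25}}
\newcommand{\lattice}[4]{\begin{scope}\clip (#1,#2) rectangle (#3,#4);
 \foreach \j in {-4,...,4} {\draw[gray!70] (-12,\j)--(12,\j);}
 \foreach \i in {-12,-10,...,12}
 {\draw[gray!70] (\i-4,-4)--(\i+4,4) (\i+4,-4)--(\i-4,4);}\end{scope}}

\title{Kempe Equivalence of 5-colorings in 6-regular Toroidal Graphs:\\
A Short Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
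Two proper $k$-colorings are $k$-equivalent if one arises from the other by
repeatedly exchanging two colors on a component of the subgraph that they induce.
Cranston and Mahmoud proved that any two 5-colorings of a 6-regular toroidal
graph of edge-width at least 7 are 5-equivalent. Their proof combines a long case
analysis with the classification of 4-colorable 6-regular toroidal graphs. We
give a short proof. A count of Kempe components replaces most of the case
analysis, and the classification is not needed. The proof also covers the
triangulated toroidal grids $T[a\times b]$ with $a,b\ge 6$.
\end{abstract}

\section{Introduction}
All colorings in this paper are proper. For colors $\alpha$ and $\beta$, an
\emph{$\alpha/\beta$ component}, or \emph{Kempe component}, is a component of the
subgraph induced by the vertices with these two colors. Exchanging $\alpha$ and
$\beta$ on one such component is a \emph{Kempe swap}. Two $k$-colorings are
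\emph{$k$-equivalent} if a sequence of Kempe swaps, using only the $k$ given
colors, leads from one to the other. A special case of a swap is recoloring a
single vertex with a color absent from its closed neighborhood. If such a color
exists, the vertex is \emph{free}.

In statistical mechanics, Kempe swaps are the moves of the
Wang--Swendsen--Koteck\'y algorithm for the antiferromagnetic $k$-state Potts
model at temperature zero. This algorithm is ergodic precisely when the
$k$-colorings form a single equivalence class. Simulations commonly use periodic
boundary conditions, so lattices on the torus are of particular interest;
see~\cite{MS,SS}.

The \emph{triangulated toroidal grid} $T[a\times b]$ has vertex set
$\mathbb{Z}_a\times\mathbb{Z}_b$, with two vertices adjacent when they differ by
$\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. Its 4-colorings can fall into several
classes~\cite{MS}. Bonamy, Bousquet, Feghali, and Johnson~\cite{BBFJ} proved that
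its 6-colorings form one class, and raised the case of five colors. Cranston and
Mahmoud~\cite{CM} settled this case for all but the narrowest grids.

\begin{thm}[\cite{CM}]\label{grid-thm}
For all $a,b\ge 6$, any two 5-colorings of $T[a\times b]$ are 5-equivalent.
\end{thm}

Their main result concerns general 6-regular graphs on the torus. The
\emph{edge-width} of an embedded graph is the least length of a non-contractible
cycle.

\begin{mainthm}[\cite{CM}]
Let $G$ be a 6-regular graph embedded in the torus with edge-width at least 7.
Any two 5-colorings of $G$ are 5-equivalent.
\end{mainthm}

The planar analogue is due to Meyniel~\cite{meyniel}. Las Vergnas and
Meyniel~\cite{LvM} proved that the $k$-colorings of a $(k-1)$-degenerate graph
form one class; here a graph is \emph{$d$-degenerate} if every nonempty subgraph
has a vertex of degree at most $d$. A standard way to apply this is first to
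identify vertices that share a color~\cite{FJP,BBFJ}. Cranston and Mahmoud found
sets of four vertices whose identification makes $G$ 4-degenerate. They showed,
by six lemmas of local case analysis, that swaps can make some such set
monochromatic. To pass between different sets they used a 4-coloring of $G$. This
comes from the classification by Collins and Hutchinson~\cite{CH} and Yeh and
Zhu~\cite{YZ} (see also~\cite{sank}), and one exceptional graph needs its own
argument.

We give a shorter proof of the Main Theorem. From~\cite{CM} we keep the method of
templates (Lemmas~\ref{template-lem} and~\ref{ball-lem} are versions of their
lemmas) and the sets of four vertices. We also keep the statements of
Lemmas~\ref{triple-lem} and~\ref{parallel-lem}, the opening steps of their
proofs, and the device of adding a ``bonus vertex'' to a template. All of these
are proved here. Three things are new.
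\begin{itemize}
\item A double count of Kempe components (Lemmas~\ref{many-lem}
and~\ref{few-lem}) reduces the problem to the neighborhood of a free vertex,
which is easy to handle (Lemma~\ref{free-lem}). This replaces four of the six
lemmas, including the two longest.
\item The other two lemmas are finished by one pigeonhole idea: a small
monochromatic set has few neighbors through which a Kempe component can leave it.
\item A single template with two colors moves the four vertices around the torus
(Lemma~\ref{quad-lem}). So we need no 4-coloring, and no graph is exceptional.
\end{itemize}

Sections~\ref{outline-sec} and~\ref{templates-sec} contain the proof of the Main
Theorem. The only result quoted there is the description of $G$ as a quotient of
the triangular lattice. Section~\ref{ext-sec} gives the changes needed for
Theorem~\ref{grid-thm}.

\section{Proof Outline and Preliminaries}\label{outline-sec}
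Until Section~\ref{ext-sec}, we fix $G$ as in the Main Theorem and let
$n:=|V(G)|$. ``Coloring'' means 5-coloring, and ``equivalent'' means
5-equivalent. We will define certain sets of four vertices, called quads. In this
section we show that all colorings with a monochromatic quad are equivalent. In
the next we show that every coloring is equivalent to one of these.

\subsection{The Triangular Lattice}
Let $e_0,\ldots,e_5$ be the unit vectors at angles
$0^\circ,60^\circ,\ldots,300^\circ$, with subscripts modulo 6. Thus
$e_{i+3}=-e_i$ and $e_{i-1}+e_{i+1}=e_i$. They generate the \emph{triangular
lattice} $\TT$, in which two points are adjacent when they differ by some $e_i$.
Distance always means graph distance. Let $m_i:=e_i+e_{i+1}$. The points at
distance 2 from $0$ are the $2e_i$ and the $m_i$; see Figure~\ref{ball-fig}.

\begin{thm}[\cite{altshuler,negami}]
Every 6-regular graph embedded in the torus is isomorphic, as an embedded graph,
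to $\TT/\Lambda$ for some subgroup $\Lambda$ of finite index.
\end{thm}

We name the vertices of $G$ by points of $\TT$. By the bound on edge-width, two
names of the same vertex are at distance at least 7. So points at distance at
most 5 name adjacent vertices only if they are adjacent in $\TT$. In particular,
as in $\TT$, two vertices of $G$ have at most two common neighbors, and $G$ has
no induced 5-cycle. An appeal to symmetry means that we rename the vertices using
a translation, rotation, or reflection of $\TT$. This need not give an
automorphism of $G$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\lattice{-5}{-2.4}{5}{2.4}
\foreach \x/\y/\lab in {2/0/e_0,1/1/e_1,-2/0/e_3,1/-1/e_5,3/1/m_0,-3/-1/m_3,
 4/0/2e_0,-2/2/2e_2,-2/-2/2e_4,2/-2/2e_5} {\node[vx] at (\x,\y) {$\lab$};}
\foreach \x/\y/\lab in {-4/0/2e_3,-1/1/e_2,-1/-1/e_4,2/2/2e_1}
 {\node[gr] at (\x,\y) {$\lab$};}
\foreach \x/\y/\lab in {0/0/0,0/2/m_1,-3/1/m_2,0/-2/m_4,3/-1/m_5}
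 {\node[bl] at (\x,\y) {$\lab$};}
\end{tikzpicture}
\caption{The ball of radius 2 around $0$. The colors show the template $T^*$ of
Lemma~\ref{quad-lem}.\label{ball-fig}}
\end{figure}

\subsection{Templates and Quads}
A \emph{template} $T$ consists of one or two disjoint independent sets. A
coloring \emph{contains} $T$ if each of these sets is monochromatic. Form $G_T$
by identifying each set to a single vertex and merging parallel edges. We call
$T$ \emph{good} if $G_T$ is 4-degenerate.

\begin{lem}[\cite{LvM,CM}]\label{template-lem}
If $T$ is good, then some coloring contains $T$, and all colorings that contain
$T$ are equivalent.
\end{lem}
\begin{proof}
The colorings containing $T$ correspond to the colorings of $G_T$, and each Kempe
component in $G_T$ corresponds to a union of Kempe components in $G$. A
4-degenerate graph $H$ can be colored greedily, so it suffices to show that its
colorings are all equivalent.

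Choose $w$ of degree at most 4, and apply induction to $H-w$. An $\alpha/\beta$
swap in $H-w$ extends to a swap in $H$ unless $w$ has one of these two colors and
at least two neighbors with the other. In that case $w$ is free, and the swap
extends once we give $w$ a third color. So we can make two colorings agree on
$H-w$, and then recolor $w$.
\end{proof}

For a good template $T$, we write $[T]$ for the equivalence class of the
colorings that contain it. If $T$ and $T'$ are good and each set of $T$ lies in a
set of $T'$, then $[T]=[T']$.

To prove that $T$ is good, we \emph{peel} (delete) vertices outside $T$, one at a
time. A vertex gets one \emph{saving} for each neighbor already peeled, and $j-1$
savings for each set of $T$ in which it has $j\ge1$ neighbors. We may peel it
once it has two savings, since then its degree in the remainder of $G_T$ is at
most 4.

\begin{lem}\label{ball-lem}
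Let $T$ be a template inside a ball $B$ of radius 2. If we can peel two adjacent
vertices that are both at distance 2 from the center of $B$, then $T$ is good.
\end{lem}
\begin{proof}
By symmetry, the center is $0$ and we have peeled $2e_0$ and $m_0$. Next peel
$2e_0+e_1$ and $3e_0$, which are adjacent and lie outside $B$.

No point of $\TT$ has neighbors in two translates of $B$ by $\Lambda$, since
their centers would be at distance at most 6. So each vertex $v\notin B$ has at
most two neighbors in $B$, and these are consecutive. Hence its neighbors outside
$B$ induce a connected graph. Once $v$ and one of them are peeled, we can peel
them all, working around $v$. Also $G-B$ is connected, since its vertices
adjacent to $B$ lie on a cycle in $G-B$. So we can peel all of $G-B$, and then
every vertex outside $T$ at distance 2 from $0$. Finally, peel $e_0$ unless it is
in $T$. What remains is a subgraph of the 2-degenerate graph induced by
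$N[0]\setminus\{e_0\}$, together with at most two identified vertices. This is
4-degenerate.
\end{proof}

A \emph{triple centered at $u$} is a set of three pairwise non-adjacent neighbors
of $u$. Let $Y(u)$ be the set of the twelve points $u+2e_i+e_{i\pm1}$. A
\emph{quad} is a triple centered at some $u$ together with one point of $Y(u)$.
These are the good 4-templates used in~\cite{CM}. We view triples and quads as
templates with one set.

\begin{lem}\label{quad-lem}
All colorings that contain a quad are equivalent.
\end{lem}
\begin{proof}
An \emph{arc} is an ordered pair $(u,w)$ of adjacent points. It has four quads:
take the triple centered at $u$ that avoids $w$, and add a point of $Y(u)$ at
distance 2 from $w$. Every quad belongs to some arc.

For the arc $(e_3,0)$, the triple is $D=\{2e_3,e_2,e_4\}$, and the fourth point
comes from the list $m_0,2e_5,2e_1,m_5$. Let $S$ consist of one term, or two
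consecutive terms, of this list. For the template $D\cup S$ we peel, in order,
\[
e_3;\quad 0;\quad \text{one of $e_1,e_5$ with a neighbor in $S$};\quad e_0;\quad
\text{the other of $e_1,e_5$};\quad \text{one of $m_0,m_5$ not in $S$};\quad 2e_0.
\]
By Lemma~\ref{ball-lem}, each such template is good. So the four quads of an arc
$(u,w)$ are good and have the same class, which we denote by $[u,w]$.

Now let $T^*$ have the two sets $D\cup\{2e_1\}$ and $\{0,m_1,m_2,m_4,m_5\}$, as
in Figure~\ref{ball-fig}. It is good, since we can peel $e_1,e_0,m_0,2e_0$. Its
first set is a quad of $(e_3,0)$. Its second set includes the quad
$\{0,m_1,m_2,m_5\}$ of $(e_2,e_1)$ and the quad $\{0,m_4,m_5,m_1\}$ of
$(e_5,e_0)$. Thus
\[
[e_3,0]=[e_2,e_1]=[e_5,e_0].
\]
The second arc is the first translated by $e_1$. By symmetry, the class of an arc
with direction $e_i$ is unchanged by translation by $e_{i+1}$ or $e_{i-1}$. These
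two vectors generate $\TT$, so the class depends only on the direction. The first
and third arcs have directions $e_0$ and $e_1$. So, by symmetry, all six
directions give the same class.
\end{proof}

The Main Theorem now reduces to Lemma~\ref{main-lem}, which is the goal of the
next section.

\begin{mainthm}
Let $G$ be a 6-regular graph embedded in the torus with edge-width at least 7.
Any two 5-colorings of $G$ are 5-equivalent.
\end{mainthm}
\begin{proof}
By Lemma~\ref{main-lem}, each of the two colorings is equivalent to one that
contains a quad. Apply Lemma~\ref{quad-lem}.
\end{proof}

\section{Reaching a Good Template}\label{templates-sec}
Call a coloring \emph{bad} if no equivalent coloring contains a quad. Swaps turn
bad colorings into bad colorings. We first show that a bad coloring has no triple
and no free vertex, and then get a contradiction by counting.

Let $F$ be a set of vertices with a common color, say green. A \emph{bridge for
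$F$} is a vertex with a neighbor in $F$ and a green neighbor outside $F$. Suppose
that another color $\alpha$ is used on no bridge. Then $F$, together with its
neighbors colored $\alpha$, is a union of green/$\alpha$ components. So a
green/$\alpha$ swap at a vertex outside $N[F]$ leaves $F$ green.

\begin{lem}\label{triple-lem}
No bad coloring contains a triple.
\end{lem}
\begin{proof}
Suppose $F=\{e_1,e_3,e_5\}$ is green in a bad coloring. As long as $F$ stays
green, no point of $Y(0)$ is green. The other points at distance 2 from $F$ are
\begin{equation}\label{six-eq}
2e_0,\ 2e_2,\ 2e_4,\ 3e_1,\ 3e_3,\ 3e_5.
\end{equation}

We first make one of $2e_0,2e_2,2e_4$ green. If none is, then the only possible
bridges for $F$ are $2e_1,2e_3,2e_5$. So some color $\alpha$ other than green is
on no bridge. If $3e_0$ is green, make a green/$\alpha$ swap there. Every other
neighbor of $2e_0$ is adjacent to $F$ or lies in $Y(0)$, so we can now recolor
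$2e_0$ green.

By symmetry, then, $F'=F\cup\{2e_0\}$ is green; see Figure~\ref{triple-fig}. This
set also includes a triple centered at $e_0$, so no point of $Y(e_0)$ is green.
Since $Y(e_0)$ includes $2e_2,2e_4,3e_1,3e_5$, the only point of \eqref{six-eq}
outside $F'$ that can be green is $3e_3$. By the reflection that exchanges the
two triples, the only possible bridges for $F'$ are therefore $2e_3$ and its
mirror image $3e_0$. These are the ends of the path
\[
2e_3,\ \ 2e_3+e_2,\ \ e_3+2e_2,\ \ 2e_2,\ \ 2e_2+e_1,\ \ e_2+2e_1,\ \ 3e_1,\ \
2e_1+e_0,\ \ 2e_1+2e_0,\ \ e_1+3e_0,\ \ 3e_0,
\]
whose interior vertices lie in $Y(0)\cup Y(e_0)$ and outside $N[F']$. The path
has an even number of edges, so it cannot be colored using only the colors on its
ends. Thus some interior vertex has a color $\alpha$ that is on no bridge for
$F'$. A green/$\alpha$ swap at this vertex creates a green quad, a contradiction.
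\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\lattice{-6}{-1.4}{8}{3.4}
\draw[ultra thick] (-4,0)--(-5,1)--(-4,2)--(-2,2)--(-1,3)--(1,3)--(3,3)--(4,2)
 --(6,2)--(7,1)--(6,0);
\foreach \x/\y in {-5/1,-4/2,-2/2,-1/3,1/3,3/3,4/2,6/2,7/1}
 {\node[circle,fill=black,inner sep=2.3pt] at (\x,\y) {};}
\foreach \x/\y/\lab in {0/0/0,2/0/e_0,-4/0/2e_3,6/0/3e_0}
 {\node[vx] at (\x,\y) {$\lab$};}
\foreach \x/\y/\lab in {1/1/e_1,-2/0/e_3,1/-1/e_5,4/0/2e_0}
 {\node[gr] at (\x,\y) {$\lab$};}
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}[lat]
\lattice{-7}{-2.4}{4}{2.4}
\foreach \x/\y/\lab in {0/0/0,2/0/e_0,-2/0/e_3,-4/0/2e_3,-6/0/3e_3,0/2/m_1,
 -3/1/m_2,-3/-1/m_3,0/-2/m_4,2/2/2e_1,-2/2/2e_2,-2/-2/2e_4,2/-2/2e_5}
 {\node[vx] at (\x,\y) {$\lab$};}
\node[gr] at (-1,1) {$e_2$}; \node[gr] at (-1,-1) {$e_4$};
\node[bl] at (1,1) {$e_1$}; \node[bl] at (1,-1) {$e_5$};
\end{tikzpicture}
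\caption{Left: the set $F'$ and the path in Lemma~\ref{triple-lem}. Right: the
parallel pairs in Lemma~\ref{parallel-lem}.\label{triple-fig}}
\end{figure}

By \emph{parallel pairs} we mean the template with sets $P=\{e_2,e_4\}$ and
$Q=\{e_1,e_5\}$, or its image under a symmetry of $\TT$.

\begin{lem}\label{parallel-lem}
No bad coloring contains parallel pairs.
\end{lem}
\begin{proof}
Let $\vph$ be any bad coloring with $P$ green and $Q$ blue; see
Figure~\ref{triple-fig}. This situation is symmetric under reflection in the
horizontal axis, and also in the vertical axis if we exchange the roles of the
two colors. We claim that
\begin{itemize}
\item[(a)] $m_2$ is not a bridge for $P$; and
\item[(b)] if $m_1$ and $2e_2$ are non-blue bridges for $P$, then $m_1$ is not a
bridge for $Q$.
\end{itemize}
Suppose one of these fails. Form a template $T$ by adding to $P$ all green
neighbors of $m_1$, $2e_2$, and $m_2$, and adding to $Q$ all blue neighbors of
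$m_1$. It avoids $2e_3$, since $\vph$ has no triple. Form $T^+$ by also adding
$e_0$ to the first set, which stays independent. Both templates lie in the ball
of radius 2 around $e_2$. For either one, peel $0$ and $e_3$. If (a) fails, peel
$m_2$; otherwise (b) fails, and we peel $m_1,2e_2,m_2$. Then peel $2e_3$ and
$m_3$. By Lemma~\ref{ball-lem}, both templates are good. So $\vph$ is equivalent
to a coloring that contains $T^+$, and hence the triple $\{e_0,e_2,e_4\}$. This
contradicts Lemma~\ref{triple-lem} and proves the claim.

By (a) and its mirror image, no neighbor of $2e_3$ other than $3e_3$ is green. So
$3e_3$ is green, since otherwise recoloring $2e_3$ green gives a triple. As this
holds for every choice of $\vph$, all four Kempe components containing $3e_3$
meet $P\cup Q$.

Neither $0$ nor $e_3$ is a bridge for $P$, since there is no triple. So, by (a),
every bridge for $P$ outside $Q$ is among $m_1,2e_2,m_4,2e_4$. The three
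components that do not use blue must enter $P$ through bridges. Hence at least
three of $m_1,2e_2,m_4,2e_4$ are non-blue bridges for $P$. Symmetrically, at
least three of $m_1,2e_1,m_4,2e_5$ are non-green bridges for $Q$.

The green/blue component enters $P\cup Q$ from outside through a blue bridge for
$P$ or a green bridge for $Q$. Since $m_1$ and $m_4$ are neither green nor blue,
we assume by symmetry that $2e_4$ is blue. Then $m_1,2e_2,m_4$ are non-blue
bridges for $P$. By (b), $m_1$ is not a bridge for $Q$. So $m_4$ and $2e_5$ are
non-green bridges for $Q$, while $m_4$ is a bridge for $P$. This contradicts (b)
rotated by $180^\circ$.
\end{proof}

\begin{lem}\label{free-lem}
No bad coloring has a free vertex.
\end{lem}
\begin{proof}
Suppose $0$ is free in a bad coloring. As there is no triple, its neighbors use
three colors, twice each. As there are no parallel pairs, opposite neighbors
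agree. Say that $e_0,\ldots,e_5$ are colored
$\alpha,\beta,\gamma,\alpha,\beta,\gamma$. The other two colors, green and blue,
are \emph{spare}; we can give $0$ either one.

If $2e_0$ is not spare, then by symmetry it is colored $\beta$, like $e_1$. Now
$m_5$ sees $\alpha,\beta,\gamma$, so it is spare. Giving $0$ the color of $m_5$
creates parallel pairs around $e_0$. So by symmetry, in every bad coloring,
\begin{equation}\label{corner-eq}
\text{if $v$ is free, then no vertex $v+2e_i$ has a color used on $N(v)$.}
\end{equation}

We may assume that some $m_i$ is spare. For suppose none is. If all the $2e_i$
have the same color, say blue, then we color $0$ blue and the triple
$\{e_0,e_2,e_4\}$ green, a contradiction. So, by symmetry, $2e_0$ is blue and
$2e_1$ is green. Color $0$ blue. Now $e_0$ is free, green is absent from its
neighborhood, and $e_0+m_1=2e_1$ is green. So we use $e_0$ in place of $0$.

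\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\lattice{-5}{-2.4}{5}{2.4}
\foreach \x/\y in {2/0,-2/0} {\node[vx] at (\x,\y) {$\alpha$};}
\foreach \x/\y in {1/1,-1/-1,3/-1,-3/1} {\node[vx] at (\x,\y) {$\beta$};}
\foreach \x/\y in {-1/1,1/-1,3/1,-3/-1} {\node[vx] at (\x,\y) {$\gamma$};}
\foreach \x/\y/\lab in {0/0/0,4/0/2e_0,2/2/2e_1,-2/2/2e_2,-4/0/2e_3,
 -2/-2/2e_4,2/-2/2e_5} {\node[bl] at (\x,\y) {$\lab$};}
\node[gr] at (0,-2) {$m_4$}; \node[vx] at (0,2) {$m_1$};
\end{tikzpicture}
\caption{The colors forced in Lemma~\ref{free-lem} when $m_4$ is
green.\label{free-fig}}
\end{figure}

By symmetry, $m_4$ is green; see Figure~\ref{free-fig}. Then $2e_4$ and $2e_5$
are blue. The vertex $m_5$ is not green, since we could then make the triple
$\{0,m_4,m_5\}$ green. So $m_5$ is colored $\beta$. Next, $m_0$ is colored
$\gamma$; otherwise $\{e_5,e_0\}$ is a Kempe component, and swapping it creates
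parallel pairs around $0$. Giving $0$ the color of $2e_0$ now makes $e_0$ free.
Since $e_0+2e_4=m_4$ is green, \eqref{corner-eq} shows that $2e_0$ is blue. By
reflection, $m_3$ is colored $\gamma$, $m_2$ is colored $\beta$, and $2e_3$ is
blue.

Color $0$ blue. We could now recolor both $e_0$ and $e_3$ green, and $0$ would
stay free. So by \eqref{corner-eq}, every $2e_i$ is blue. Instead, recolor only
$e_0$ green, and then recolor $e_5$ with $\alpha$. If $m_1$ is colored $\alpha$,
then recoloring $e_2$ green gives parallel pairs. Otherwise, recoloring $e_1$
with $\alpha$ gives a triple. Both are contradictions.
\end{proof}

Together, Lemmas~\ref{triple-lem} and~\ref{free-lem} say that in every bad
coloring
\begin{equation}\label{star-eq}
\text{each vertex has one or two neighbors of each color other than its own.}
\end{equation}
So each vertex sees two colors twice and two colors once. The rest of the proof
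uses nothing else about bad colorings. A \emph{domino} is a Kempe component with
exactly two vertices. We bound the number of dominoes from both sides.

\begin{lem}\label{many-lem}
A bad coloring has at least $n/2$ dominoes.
\end{lem}
\begin{proof}
By \eqref{star-eq}, each Kempe component is a cycle or a path with at least two
vertices. Each vertex lies in four components and is an end of two of them. So
$\sum_K|K|=4n$, summing over all Kempe components $K$, and exactly $n$ of the
components are paths.

Let $K$ be an $\alpha/\beta$ component. The \emph{excess} of a vertex
$x\notin K$ is the number of its neighbors in $K$ colored $\alpha$, minus the
number colored $\beta$. Let $t(K)$ be the number of vertices with nonzero excess.
Swapping $K$ preserves \eqref{star-eq}. So a nonzero excess is $\pm1$, and occurs
only if $x$ sees one of $\alpha,\beta$ twice and the other once. For given $x$
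there are four such pairs of colors. For each pair, at most one component gives
$x$ nonzero excess, since swapping two of them would violate \eqref{star-eq}.
Thus $\sum_K t(K)\le 4n$, and
\begin{equation}\label{sum-eq}
\sum_K\bigl(|K|+t(K)\bigr)\le 8n.
\end{equation}

We claim that every path $K$ has $|K|+t(K)\ge8$, with strict inequality if
$|K|\in\{3,4,5\}$. This is clear if $|K|\ge8$. Since $G$ is 6-regular, the
excesses for $K$ sum to $6(k_\alpha-k_\beta)$, where $k_\alpha$ and $k_\beta$
count the vertices of each color in $K$. So if $|K|$ is odd, then $t(K)\ge6$, as
needed.

Now let $|K|\in\{2,4,6\}$, and lift $K$ to a path $\widetilde K$ in $\TT$. For
each $i$, choose $v_i\in\widetilde K$ maximizing the inner product with $e_i$,
and let $x_i:=v_i+e_i$. Then $x_i\notin\widetilde K$, and $v_i$ is its only
neighbor in $\widetilde K$. In particular, the six points $x_i$ are distinct.
They name vertices outside $K$, since $K$ is an induced path. If $|K|\le4$, then
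they name six distinct vertices, each with just one neighbor in $K$. So
$t(K)\ge6$.

Finally, let $|K|=6$. If $x_i$ has a second neighbor $v'$ in $K$, then $x_i$ and
the subpath from $v_i$ to $v'$ form a non-contractible cycle. So $v_i$ and $v'$
are the ends of $K$. The ends have at most two common neighbors, so this happens
for at most four values of $i$, two for each end. Hence some vertex has nonzero
excess. The excesses sum to 0, so $t(K)\ge2$. This proves the claim.

There are $n$ paths, so by \eqref{sum-eq} none has 3, 4, or 5 vertices. If $d$ of
them are dominoes, then $2d+6(n-d)\le4n$. That is, $d\ge n/2$.
\end{proof}

\begin{lem}\label{few-lem}
A bad coloring has fewer than $n/2$ dominoes.
\end{lem}
\begin{proof}
If $uv$ is a domino, then we call $v$ a \emph{partner} of $u$, and we say that
the three vertices in $N(u)\setminus N[v]$ \emph{watch} $u$.

We first show that each vertex $x$ watches at most two vertices. If $x$ watches
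$u$, then swapping the domino removes one occurrence of the color of $u$ from
$N(x)$. So this is one of the two colors that $x$ sees twice. Suppose $x$ watches
two vertices $u,u'$ of the same color, by way of dominoes $uv$ and $u'v'$. Each
of $v,v'$ has only one neighbor of that color. So the dominoes are disjoint, and
the only possible edge between them is $vv'$. But that edge would make $xuvv'u'$
an induced 5-cycle. Hence we can swap both dominoes, which violates
\eqref{star-eq} at $x$.

A vertex sees the color of each partner only once, so it has at most two
partners. With one partner it has three watchers. With two it has at least four,
and exactly four only if the partners are adjacent. So each vertex has at least
twice as many watchers as partners. If there are $d$ dominoes, then summing gives
$4d\le2n$.

Suppose that equality holds. Then every vertex in a domino has two adjacent
partners. Its other four neighbors form a path that alternates in the remaining
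two colors, so no two opposite neighbors share a color. By symmetry, let $0$ have
partners $e_0$ and $e_1$. Then $0,e_0,e_1,e_2,e_5$ use all five colors. But $m_0$
differs in color from its neighbors $e_0$ and $e_1$. It differs from $0$, whose
color $e_0$ sees only once. And it differs from $e_5$ and $e_2$, which are
opposite to it around $e_0$ and $e_1$, respectively. This is a contradiction.
\end{proof}

\begin{lem}\label{main-lem}
Every coloring of $G$ is equivalent to one that contains a quad.
\end{lem}
\begin{proof}
By Lemmas~\ref{many-lem} and~\ref{few-lem}, no coloring is bad.
\end{proof}

\section{Extensions and Open Questions}\label{ext-sec}
With three small changes, the same proof handles the grids of edge-width 6.

\begin{gridthm}
For all $a,b\ge 6$, any two 5-colorings of $T[a\times b]$ are 5-equivalent.
\end{gridthm}
\begin{proof}
Here $\Lambda$ is generated by $ae_0$ and $be_1$. The distance from $0$ to
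$pe_0+qe_1$ is $\max\{|p|,|q|,|p+q|\}$, so the edge-width is $\min\{a,b\}$. By
the Main Theorem, we may assume that $6=a\le b$. The points of $\Lambda$ at
distance 6 from $0$ are $\pm6e_0$ if $b>6$, and all the $6e_i$ if $b=6$. Every
step above needs only edge-width 6, apart from the following three.

In Lemma~\ref{ball-lem}, a point can now have neighbors in two translates of $B$.
The set $Z$ of vertices where this happens consists of the $3e_i$ with
$6e_i\in\Lambda$. After peeling $2e_0+e_1$ and $3e_0$, also peel $2e_0+e_5$. As
before, the peeling spreads through each component of $G-B-Z$ that contains
$2e_0+e_1$ or $2e_0+e_5$. There are no other components: if $b>6$, then $G-B-Z$
is connected, and if $b=6$, then it consists of $N[2m_0]$ and $N[2m_5]$. Now peel
$Z$, and finish as before.

In Lemma~\ref{triple-lem}, we need the interior of the path to avoid $N[F']$.
Each interior point is within distance 5 of each point of $F'$. Such points
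become adjacent in $G$ only if they differ by some $5e_i$, and none of them do.

In Lemma~\ref{many-lem} with $|K|=6$, a second neighbor $v'$ of $x_i$ is now at
distance 4 or 5 from $v_i$ along $K$. As before, distance 5 occurs for at most
four values of $i$. For any other $i$, all neighbors of $x_i$ in $K$ have the
color of $v_i$. So $x_i$ has nonzero excess, and again $t(K)\ge2$.
\end{proof}

Cranston and Mahmoud~\cite{CM} conjecture that Theorem~\ref{grid-thm} holds for
all $a,b\ge3$, and that the 5-colorings of a graph on a fixed surface form one
class whenever its edge-width is large enough. Our proof does not settle either
conjecture. The last paragraph of the proof above shows that the count works for
every 6-regular toroidal graph of edge-width 6. So only Lemmas~\ref{ball-lem}
and~\ref{triple-lem} would need to be extended to answer the following.

\begin{ques}
Does the Main Theorem hold for all 6-regular toroidal graphs of edge-width 6?
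\end{ques}

\end{document}
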